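\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\kur}{kur}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Suc}{Suc}
\DeclareMathOperator{\ite}{if}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\Pb}{\mathfrak{P}_{\bot}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sL}{\mathscr{L}}
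\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Loo}{L_{\omega_1,\omega}}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\textit{Step}\ #1.}}

\begin{document}

\title{Critical points between varieties beyond $\aleph_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical point between varieties $\cV$ and $\cW$ is the least cardinality of a semilattice of compact congruences that occurs in $\cV$ but not in $\cW$, and $\infty$ if there is none. The critical points known so far in countable signatures are either at most $\aleph_2$ or $\infty$. We determine all the uncountable values. An uncountable cardinal is a critical point between two finitely generated varieties if and only if it is the least infinite cardinal in which some first-order sentence has no $\omega$-model. For example, $\aleph_3$, $\aleph_4$, \dots, $\aleph_\omega$, and $(2^{\aleph_0})^+$ all occur, and so does the threshold of every free set relation $(\kappa,{<}\aleph_0)\leadsto P$ with $P$ a finite poset, provided that it is uncountable. Consequently, critical points between finitely generated varieties are not absolute, and containment between their congruence classes is undecidable. For arbitrary varieties of countable signature the same description holds with sentences of $\Loo$, and every value is attained by locally finite arithmetical varieties of finite signature.
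\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
We study how large a congruence lattice has to be in order to tell two varieties of algebras apart. For an algebra $A$, let $\Conc A$ be the $(\vee,0)$-semilattice of compact elements of the congruence lattice $\Con A$. For a variety $\cV$, let $\Conc\cV$ be the class of isomorphic copies of the $\Conc A$ with $A\in\cV$. The \emph{critical point} $\crit(\cV;\cW)$ is the least cardinality of a member of $\Conc\cV\setminus\Conc\cW$, and $\infty$ if that class is empty. The notion is due to T\r{u}ma and Wehrung~\cite{TuWe} and, in this form, to Gillibert~\cite{Gill1}. We call a variety \emph{finitely generated} if it is generated by a finite algebra of finite signature.

Upper bounds for critical points are obtained from free set theorems. This is the use to which Gillibert and Wehrung put their relation $(\kappa,{<}\lambda)\leadsto P$ and the associated Kuratowski index $\kur(P)$ of a finite poset, see~\cite[Section~6]{GiWe} and~\cite{Larder,WeSurv}. Roughly speaking, an obstruction carried by a $P$-indexed diagram is condensed into a single semilattice of cardinality $\aleph_{\kur(P)-1}$. Results of this kind state that, under suitable assumptions, the critical point is either less than $\aleph_\omega$ or equal to $\infty$. This holds for finitely generated congruence-distributive varieties~\cite{Gill1}, and in much wider settings~\cite{Larder}.

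As Kuratowski indexes are unbounded, one might expect every $\aleph_n$ to be a critical point. However, the only uncountable values found in countable signatures have been $\aleph_2$ (see, for example, Plo\v{s}\v{c}ica~\cite{Plos}) and $\aleph_1$ (Gillibert~\cite{Gill1}). The general results point the same way. Gillibert proved that $\crit(\cV;\cW)$ is at most $\aleph_2$ or $\infty$ if $\cV$ and $\cW$ are varieties of lattices and every simple member of $\cW$ has a prime interval~\cite{Gill3}. He obtained the same conclusion if $\cV$ is locally finite and $\cW$ is finitely generated and omits the tame congruence theory types $\mathbf{1}$ and~$\mathbf{5}$~\cite{Gill4}. The absence of $\aleph_3$, $\aleph_4$, \dots\ is called a mystery in~\cite{Gill3}. The problem of finding the possible values in finite signatures is one of those that open the monograph~\cite{Larder} (Foreword, Context~2).

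We solve this problem for the uncountable values of critical points between varieties. For a first-order sentence $\varphi$ with a distinguished copy of the natural numbers, let $\bd(\varphi)$ be the least infinite cardinal in which $\varphi$ has no $\omega$-model, and $\infty$ if there is none (cf. Section~\ref{Su:Logic}). We construct a variety $\cA$, generated by a $12$-element algebra, and we compute from $\varphi$ a finite algebra that generates a variety $\cB$ with
\begin{equation}\label{Eq:Main}
\max\set{\crit(\cA;\cB),\aleph_0}=\bd(\varphi)
\end{equation}
(Theorem~\ref{T:FinGen}). Conversely, every uncountable critical point between finitely generated varieties has the form $\bd(\varphi)$ (Theorem~\ref{T:Values}). In particular,
\[
\aleph_3,\quad\aleph_4,\quad\dots,\quad\aleph_\omega,\quad\aleph_{\omega+1},\quad(2^{\aleph_0})^+,\quad\beth_\omega^+
\]
are critical points between finitely generated varieties. Thus both the bound $\aleph_2$ and the bound $\aleph_\omega$ fail in general. The optimal bound is $\beth_{\CK}$, where $\CK$ is the first nonrecursive ordinal (Corollary~\ref{C:Alephs}).

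Equation~\eqref{Eq:Main} reverses the passage from free sets to critical points. For each finite poset $P$ there is a finitely generated variety $\cB$ such that
\[
\crit(\cA;\cB)\leq\kappa\quad\Longleftrightarrow\quad(\kappa,{<}\aleph_0)\leadsto P\,,\qquad\text{for every infinite }\kappa
\]
(Corollary~\ref{C:Free}). It also shows that the critical point between two explicit finitely generated varieties may depend on the model of set theory, and that no algorithm decides whether $\Conc\cV\subseteq\Conc\cW$ for finitely generated $\cV$ and~$\cW$ (Corollary~\ref{C:Undec}).

A second construction shows that congruence-distributivity does not restore the bound $\aleph_2$ if finite generation is weakened to local finiteness. It gives the analogue of~\eqref{Eq:Main} for every sentence of $\Loo$, with locally finite arithmetical varieties of finite signature (Theorem~\ref{T:Arith}). This accounts for all uncountable critical points in countable signatures.

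Both constructions separate the varieties by the same distributive lattice, namely the powerset of $\kappa$ with a new zero. Identities cannot say that witnesses exist, or that a copy of the integers is standard. We first express both demands as reachability in a graph (Section~\ref{S:Normal}). We then arrange that an unreachable vertex produces an unwanted congruence. That congruence lies above the monolith, so it cannot be factored out without changing the lattice (Section~\ref{S:Lattice}).

Several of our tools are well known. Flat algebras, and the manner in which Lemma~\ref{L:Flat} produces them, come from McKenzie's work on residual bounds~\cite{McKe}; see also Willard~\cite{Will} and Jackson~\cite{Jack}. Section~\ref{S:Arith} uses Boolean powers~\cite{BuSa}. The sentences used in Corollary~\ref{C:Alephs} are the usual examples from the theory of Hanf numbers~\cite{Morl,Keis}.

\section{Basic concepts}\label{S:Basic}
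\subsection{Algebras and congruences}\label{Su:Alg}
We refer to~\cite{BuSa} for universal algebra. A variety is \emph{arithmetical} if it is congruence-distributive and congruence-permutable. Equivalently, it has a \emph{Pixley term}, that is, a term $q$ with $q(x,y,y)=q(x,y,x)=q(y,y,x)=x$.

It is convenient to use algebras with finitely many sorts, all nonempty. Subalgebras, products, and congruences are defined sort by sort, and joins of congruences are computed sort by sort. The following standard device returns to ordinary algebras. If $A$ has sorts $A_1,\dots,A_n$, let $A^*$ be the set $A_1\times\dots\times A_n$ with these operations:
\begin{itemize}
\item the $n$-ary operation that takes the $i$-th coordinate from its $i$-th argument, for each $i$;
\item for each $r$-ary operation $o$ of $A$, with values in $A_j$, the $(r+1)$-ary operation that replaces the $j$-th coordinate of $z_0$ by the value of $o$ on the appropriate coordinates of $z_1,\dots,z_r$.
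\end{itemize}
The first operation forces subalgebras and congruences of $A^*$ to be products. Hence $\Con A^*\cong\Con A$, and the variety generated by $\setm{A^*}{A\in\cK}$ consists of the copies of the $A^*$ with $A$ in the variety generated by $\cK$. This translation preserves critical points, finite signatures, finite generation, and local finiteness. Semilattice terms, or Pixley terms, given on all the sorts combine to a single such term. So all our results hold for ordinary varieties.

\begin{lemma}\label{L:Free}
Let $\cV$ and $\cW$ be varieties of countable signature, let $\kappa$ be an infinite cardinal, and let $F$ be the free algebra of $\cV$ on $\kappa$ generators of each sort. Then $\kappa<\crit(\cV;\cW)$ if and only if $\Con F\cong\Con B$ for some $B\in\cW$. In that case $B$ can be chosen with at most $\kappa$ elements.
\end{lemma}

\begin{proof}
Let $A$ be an algebra of countable signature with $\card\Conc A\leq\kappa$. Take an elementary substructure $A'$, with at most $\kappa$ elements, that contains a finite generating set of pairs for each compact congruence. By Mal'cev's Lemma, membership in the congruence generated by finitely many given pairs is a disjunction of existential formulas. Hence the natural map $\Conc A'\to\Conc A$ is an isomorphism.

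As $\card\Conc F\leq\kappa$, this proves the last statement, and the direct implication is clear. Conversely, suppose that $\Con F\cong\Con B$, and let $A\in\cV$ with $\card\Conc A\leq\kappa$. The algebra $A'$ is a quotient of $F$. Thus $\Con A$ is isomorphic to a principal filter of $\Con B$, that is, to the congruence lattice of a quotient of $B$.
\end{proof}

\subsection{Sentences and their models}\label{Su:Logic}
An \emph{$\omega$-sentence} is a first-order sentence $\varphi$ in a finite language that contains a unary predicate $N$ and a binary predicate $\Suc$. An \emph{$\omega$-model} of $\varphi$ is a model in which $\Suc\subseteq N^2$ and $(N,\Suc)$ is isomorphic to $\omega$ with its successor relation. We denote by $\bd(\varphi)$ the least infinite cardinal in which $\varphi$ has no $\omega$-model, and we set $\bd(\varphi):=\infty$ if there is none. For a sentence $\psi$ of $\Loo$ we define $\bd(\psi)$ in the same way, with models instead of $\omega$-models. By the downward L\"owenheim--Skolem Theorem, the infinite cardinals in which the sentence has such a model are exactly those below its bound $\bd$.

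An $\omega$-sentence can provide addition and multiplication on $N$, through their recursion equations, and therefore any recursive relation. It can also provide the set of all finite sequences from a given set. To do this, add length and entry functions. Then require that sequences are determined by their lengths and entries, that the empty sequence exists, and that any element can be appended to any sequence.

\section{A normal form for $\omega$-sentences}\label{S:Normal}

\begin{definition}\label{D:Path}
A \emph{path system} is a quadruple $\Sigma=(\sL,k,\sigma,\tau)$, where $\sL$ is a finite relational language, $k$ is a positive integer, and $\sigma(\bar x,\bar y)$, $\tau(\bar x)$ are quantifier-free $\sL$-formulas in $k$-tuples of variables. Let $M$ be an $\sL$-structure. An \emph{escape path} for $\bar a\in M^k$ is a sequence $\bar a=\bar a^0,\dots,\bar a^l$, with $l\geq0$, such that $M\models\sigma(\bar a^{i-1},\bar a^i)$ for $1\leq i\leq l$ and $M\models\tau(\bar a^l)$. A tuple without an escape path is \emph{trapped}. We call $M$ a \emph{solution} of $\Sigma$ if no tuple is trapped.
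\end{definition}

Observe that a trapped tuple $\bar a$ does not satisfy $\tau$, and that every $\bar b$ with $\sigma(\bar a,\bar b)$ is then trapped as well.

\begin{lemma}\label{L:Normal}\hfill
\begin{enumerate}
\item[\textup{(i)}] From an $\omega$-sentence $\varphi$ one can compute a path system whose solutions have the same cardinalities as the $\omega$-models of $\varphi$.
\item[\textup{(ii)}] For each sentence $\psi$ of $\Loo$ there are a path system $\Sigma$ and a set $\Gamma$ of universal $\sL$-sentences such that the solutions of $\Sigma$ satisfying $\Gamma$ have the same infinite cardinalities as the models of $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Add to $\varphi$ the statement that $\Suc$ is the graph of a one-to-one map $N\to N$ whose range omits exactly one element of $N$. Add also a predicate $Z$, defined as the set of all elements with no $\Suc$-predecessor. A model of the resulting sentence is an $\omega$-model if and only if every element leads to $Z$ in finitely many predecessor steps.

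Introduce Skolem functions, and then replace all functions and constants by their graphs. We obtain a sentence $\forall\bar u\,\exists\bar v\,\theta(\bar u,\bar v)$, with $\theta$ quantifier-free in a finite relational language, whose models have as their reducts exactly the models of the previous sentence. For $\bar x=(\bar u,\bar v,z)$ and $\bar y=(\bar u',\bar v',z')$, set
\begin{align*}
\sigma(\bar x,\bar y)&:=\ \bar u'=\bar u\wedge\bigl(z'=z\vee\Suc(z',z)\bigr)\,,\\
\tau(\bar x)&:=\ \theta(\bar u,\bar v)\wedge Z(z)\,.
\end{align*}
The tuple $(\bar u,\bar v,z)$ has an escape path if and only if $\exists\bar v'\,\theta(\bar u,\bar v')$ holds and $z$ leads to~$Z$. So the solutions are the expansions just described of the $\omega$-models of $\varphi$.

(ii) We may assume that the language of $\psi$ is relational. Number its relation symbols and subformulas, and code the way in which each subformula is built by a set $c\subseteq\omega$. Let $G$ be a new unary predicate. Consider the $\omega$-sentence that describes a set $E$ equinumerous with the universe, the finite sequences from $E$, one relation between numbers and sequences that interprets all the symbols of $\psi$, and a satisfaction relation. It states Tarski's clauses for the syntax coded by $G$, and it states that $\psi$ is satisfied. Its $\omega$-models with $G\cap N=c$ have the same cardinalities as the infinite models of $\psi$. Apply~(i) to this sentence. Let $\Gamma$ consist, for $n<\omega$, of the universal closures of
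\[
N(x_0)\wedge Z(x_0)\wedge\bigwedge_{1\leq i\leq n}\Suc(x_{i-1},x_i)\ \Longrightarrow\ \pm G(x_n)\,,
\]
where $\pm G$ is $G$ if $n\in c$ and $\neg G$ otherwise.
\end{proof}

\section{A separating lattice}\label{S:Lattice}

\begin{notation}
For an infinite cardinal $\kappa$, we denote by $\Pb(\kappa)$ the powerset lattice $\Pow(\kappa)$ with a new least element added.
\end{notation}

This lattice is distributive and algebraic. It has $\kappa$ compact elements, and its largest element is not compact. The members of the varieties that we shall construct all have the following shape.

\begin{definition}\label{D:Layered}
Let $B$ be an algebra whose sorts are $X$, $C$, and some further sorts, called \emph{inner}. One of the inner sorts, $S$, contains constants $0$ and~$1$. We say that $B$ is \emph{layered} if the following conditions hold.
\begin{itemize}
\item[(L1)] An operation with values in $X$ has all its arguments in $X$. An operation with values in an inner sort (an \emph{inner operation}) has all its arguments in inner sorts. An operation with an argument in $C$ has all its arguments and values in $C$.
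\end{itemize}
Thus $X$, $C$, and the family $T$ of all inner sorts are algebras in their own right.
\begin{itemize}
\item[(L2)] Neither $X$ nor $C$ is subdirectly irreducible, unless it has two elements.
\item[(L3)] The only congruence of $T$ that identifies $0,1\in S$ is the largest one.
\end{itemize}
\end{definition}

\begin{lemma}[Layer Lemma]\label{L:Layer}
Let $B$ be a layered algebra with $\Con B\cong\Pb(\kappa)$. Then the following statements hold.
\begin{enumerate}
\item[\textup{(i)}] $C$ has exactly two elements.
\item[\textup{(ii)}] Every nonzero congruence of $B$ collapses $C$.
\item[\textup{(iii)}] $\Con X\cong\Pow(\kappa)$.
\item[\textup{(iv)}] Any two congruences of $T$ that agree on $S$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
By (L1), there is a congruence $\mu$ of $B$ that collapses $C$ and nothing else, and
\[
[0,\mu]\cong\Con C\,,\qquad[\mu,1]\cong\Con X\times\Con T\,.
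\]
Suppose that $\mu=0$. A lattice with a least nonzero element is directly indecomposable, so $\Pb(\kappa)$ is isomorphic to either $\Con X$ or $\Con T$. The first case contradicts~(L2). The second contradicts~(L3), by which the largest congruence of $T$ is compact.

Hence $\mu\neq0$, and $\Con C$ has a least nonzero element. By (L2), $C$ has two elements. So $\mu$ is the least nonzero congruence of $B$, which proves (i) and~(ii). Furthermore, $\Con X\times\Con T\cong\Pow(\kappa)$. Thus $\Con T\cong\Pow(I)$ and $\Con X\cong\Pow(\kappa\setminus I)$ for some $I\subseteq\kappa$. By (L3), $I$ is finite, and (iii) follows.

Finally, let $\alpha,\beta\in\Con T$ agree on $S$, and let $\beta'$ be the complement of $\beta$ in the Boolean lattice $\Con T$. The congruences $\alpha\vee\beta'$ and $\beta\vee\beta'$ agree on $S$, so $\alpha\vee\beta'=1$ by~(L3). Hence $\beta\leq\alpha$, and by symmetry $\alpha=\beta$.
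\end{proof}

\section{Finitely generated varieties}\label{S:FinGen}

We call an algebra \emph{flat} if it satisfies two conditions. First, each sort has a constant $0$ and an operation $\wedge$ such that $x\wedge y=x$ if $x=y$, and $x\wedge y=0$ otherwise. Second, every operation takes the value $0$ as soon as one of its arguments is $0$. To describe a flat algebra it suffices to give its other operations on nonzero arguments.

\begin{lemma}\label{L:Flat}
Let $F$ and $F_i$, for $i$ in a nonempty set $I$, be flat algebras of the same signature. Let $q_i$ be a sort-preserving map from the nonzero elements of $F$ to those of $F_i$. Suppose that for each operation $o$ and each tuple $\bar z$ of nonzero arguments,
\begin{itemize}
\item if $o(\bar z)\neq0$, then $o(q_i\bar z)=q_i(o(\bar z))$ for all $i$;
\item if $o(\bar z)=0$, then $o(q_i\bar z)=0$ for some $i$.
\end{itemize}
Then $F$ belongs to the variety generated by the $F_i$.
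\end{lemma}

\begin{proof}
Set $q(z):=(q_i(z)\mid i\in I)$ for $z\neq0$. The second condition, applied to $\wedge$, shows that $q$ is one-to-one. The elements $q(z)$, together with all the families that have a zero entry, form a subalgebra of $\prod_iF_i$. Sending $q(z)$ to $z$ and the other elements to $0$ defines a homomorphism from that subalgebra onto $F$.
\end{proof}

\begin{notation}
Let $\bA$ be the flat algebra with sorts $X=\set{0,1,2}$ and $S=C=\set{0,1}$, with constants $1\in S$ and $1\in C$, and with operations $\nm{\cdot}\colon X\to C$ and $\nm{\cdot}\colon S\to C$ that send every nonzero element to $1$. Let $\cA$ be the variety generated by $\bA$.
\end{notation}

The ordinary algebra $\bA^*$ has $12$ elements.

\begin{lemma}\label{L:PbInA}
For each infinite cardinal $\kappa$, some member of $\cA$ has congruence lattice isomorphic to $\Pb(\kappa)$.
\end{lemma}

\begin{proof}
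Define $A$ like $\bA$, but with $\kappa$ nonzero elements in $X$. For each nonzero $i\in X$, let $q_i$ send $i$ to $1$ and the other nonzero elements of $X$ to $2$, and let it be the identity on $S$ and $C$. By Lemma~\ref{L:Flat}, $A\in\cA$.

A congruence that identifies distinct elements of a sort identifies both with $0$. Hence every nonzero congruence collapses $C$. The congruences that collapse $C$ correspond to arbitrary sets of nonzero elements of $X$ and $S$ to be identified with $0$. They form a copy of $\Pow(\kappa)$.
\end{proof}

Now fix a path system $\Sigma=(\sL,k,\sigma,\tau)$. Write $\sigma$ and $\tau$ as disjunctions of finite sets $\Delta_\sigma$ and $\Delta_\tau$ of conjunctions of literals. The \emph{literal symbols} are $R$ and $\neg R$, for $R\in\sL\cup\set{=}$. A \emph{loose structure} is a nonempty set $M$ with a relation $\lambda^M$, of the right arity, for each literal symbol $\lambda$. The only requirement is that $=^M$ be equality; in particular, $R^M$ and $(\neg R)^M$ may meet. A conjunction of literals is evaluated in $M$ by means of the $\lambda^M$. Every $\sL$-structure is a loose structure in the obvious way.

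\begin{definition}\label{D:BMg}
For a loose structure $M$ and a map $g\colon M\to\set{0,1,2}$, let $\bB(M,g)$ be the flat algebra with sorts
\[
X=\set{0,1,2}\,,\quad C=S=D=\set{0,1}\,,\quad U=M\sqcup\set0\,,\quad W=M^k\sqcup\set0\,.
\]
The inner sorts are $S$, $U$, $W$, $D$. There are constants $1\in S$ and $1\in C$, but no constant $1\in D$. The remaining operations are given on nonzero arguments as follows, with value $0$ when the stated condition fails.
\[
\begin{array}{lll}
\nm{z}=1\in C&&\text{for $z$ in any inner sort;}\\
1\cdot z=z&&\text{for $1\in S$ and $z$ in $U$, $W$, or $D$;}\\
p(a_1,\dots,a_k)=\bar a\in W&&\text{for }a_1,\dots,a_k\in U;\\
{[\lambda]}(\bar a)=1\in S&\text{if }\lambda^M(\bar a)&\text{for each literal symbol }\lambda;\\
f_\chi(w,b_1,\dots,b_k)=\bar b\in W&\text{if }\chi(w,\bar b)&\text{for }w\in W\text{ and each }\chi\in\Delta_\sigma;\\
e_\chi(w)=1\in S&\text{if }\chi(w)&\text{for }w\in W\text{ and each }\chi\in\Delta_\tau;\\
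d_R(\bar a)=1\in D&\text{if }R^M(\bar a)\text{ and }(\neg R)^M(\bar a)&\text{for each }R\in\sL\cup\set{=};\\
\pi(a,x)=1\in C&\text{if }g(a)=x&\text{for }a\in U\text{ and }x\in X.
\end{array}
\]
The arguments of $[\lambda]$ and $d_R$, and the $b_i$, are in $U$. We denote by $\cB_\Sigma$ the variety generated by all the algebras $\bB(M,g)$.
\end{definition}

Loose structures are allowed in order to obtain the next lemma. The sort $D$ will later serve to exclude them.

\begin{lemma}\label{L:FinGen}
The variety $\cB_\Sigma$ is generated by a finite algebra that can be computed from $\Sigma$.
\end{lemma}

\begin{proof}
Let $n$ be the maximum of $2k$ and the arities in $\sL$. Given $M$ and $g$, let $I$ be the set of all subsets of $M$ with at most $n$ elements. For $i\in I$, form $M_i$ by identifying those elements of $M\setminus i$ on which $g$ has the same value. Let $\lambda^{M_i}$ be the image of $\lambda^M$, and let $g_i$ be the map induced by $g$. Then $M_i$ is a loose structure with at most $n+3$ elements.

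Let $q_i$ be the quotient map on $M$ and on $M^k$, and the identity on the nonzero elements of the other sorts. These maps preserve all nonzero values of operations. The arguments of any one operation involve at most $n$ elements of $M$. If $i$ is the set of those elements, then each of them is a singleton class in $M_i$, so $q_i$ also preserves a zero value. By Lemma~\ref{L:Flat}, $\bB(M,g)$ belongs to the variety generated by the $\bB(M_i,g_i)$. Hence $\cB_\Sigma$ is generated by the product of the finitely many isomorphism types of algebras $\bB(M,g)$ with $\card M\leq n+3$.
\end{proof}

\begin{proposition}\label{P:Lift}
If $\Sigma$ has a solution of infinite cardinality $\kappa$, then $\kappa<\crit(\cA;\cB_\Sigma)$.
\end{proposition}

\begin{proof}
Let $A=(X,S,C)$ be the free algebra of $\cA$ on $\kappa$ generators of each sort. By Lemma~\ref{L:Free}, it suffices to find $B\in\cB_\Sigma$ with $\Con B\cong\Con A$. We may assume that $A$ is a subalgebra of a power $\bA^J$. Let $M$ be a solution of cardinality $\kappa$, choose a surjection $g\colon M\to X$, and set $g_j(a):=g(a)_j$ for $j\in J$.

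For $s\in S$ and $y\in M\sqcup M^k$, denote by $sy$ the family whose $j$-th entry is $y$ if $s_j=1$, and $0$ otherwise. We write $y$ for $1y$. Let $B$ have the sorts $X$, $S$, $C$ of $A$, together with
\[
U:=\setm{sa}{s\in S,\ a\in M}\,,\quad W:=\setm{s\bar a}{s\in S,\ \bar a\in M^k}\,,\quad D:=\set0\,.
\]
We compute the operations of $\prod_j\bB(M,g_j)$ on $B$. As $M$ is an $\sL$-structure, every $d_R$ is zero. View $s\in S$ as the product $sy$ with $y=1$. Then each inner operation with values in $S$, $U$, or $W$ acts by
\begin{equation}\label{Eq:Inner}
(s_1y_1,\dots,s_ry_r)\mapsto(s_1\wedge\dots\wedge s_r)y\quad\text{or}\quad(s_1y_1,\dots,s_ry_r)\mapsto0\,,
\end{equation}
where both the alternative and $y$ depend only on $y_1,\dots,y_r$. Furthermore,
\begin{equation}\label{Eq:Outer}
\nm{sy}=\nm{s}\,,\qquad\pi(sa,x)=\nm{s}\wedge\nm{g(a)\wedge x}\,,
\end{equation}
with the right hand sides evaluated in $A$. So $B$ is a subalgebra of the product, and $B\in\cB_\Sigma$.

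Given $\theta\in\Con A$, extend it to $U$ and $W$ by declaring $sy$ and $s'y'$ equivalent if
\begin{equation}\label{Eq:Extend}
\text{either }\bigl(y=y'\text{ and }s\mathrel{\theta}s'\bigr)\quad\text{or}\quad\bigl(s\mathrel{\theta}0\text{ and }s'\mathrel{\theta}0\bigr)\,.
\end{equation}
By \eqref{Eq:Inner} and~\eqref{Eq:Outer}, this defines a congruence $\hat\theta$ of $B$. The map $\theta\mapsto\hat\theta$ is an order-embedding. We prove that it is surjective.

Let $\beta\in\Con B$, and let $\theta$ be its restriction to $X$, $S$, $C$. The only operation of $A$ that is not an operation of $B$ is $\nm{\cdot}\colon X\to C$. Let $x\mathrel{\beta}x'$ in $X$, with $x=g(a)$ and $x'=g(a')$. Then
\[
\nm{x}=\pi(a,x)\mathrel{\beta}\pi(a,x')=\nm{x\wedge x'}=\pi(a',x)\mathrel{\beta}\pi(a',x')=\nm{x'}\,.
\]
Hence $\theta\in\Con A$.

For each $y\in M\sqcup M^k$, the map $s\mapsto s\cdot y=sy$ is a polynomial of $B$. It follows that $\hat\theta\subseteq\beta$. We claim that there is also a polynomial $r_y$, from the sort of $y$ to $S$, such that
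\[
r_y(sy)=s\quad\text{and}\quad r_y(sy')=0\text{ for }y'\neq y\,.
\]
If $y\in M$, take $r_y(u):=[=](u,y)$. If $y\in M^k$, choose an escape path $y=\bar a^0,\dots,\bar a^l$. Choose $\chi_i\in\Delta_\sigma$ satisfied by $(\bar a^{i-1},\bar a^i)$, and $\chi\in\Delta_\tau$ satisfied by $\bar a^l$. Then
\[
r_y(w):=e_\chi\bigl(f_{\chi_l}(\cdots f_{\chi_1}(w\wedge y,\bar a^1)\cdots,\bar a^l)\bigr)
\]
is as required. Now if $sy\mathrel{\beta}s'y'$, then applying $r_y$ and $r_{y'}$ gives~\eqref{Eq:Extend}. Therefore $\beta=\hat\theta$.
\end{proof}

\begin{proposition}\label{P:Decode}
If some $B\in\cB_\Sigma$ satisfies $\Con B\cong\Pb(\kappa)$, then $\Sigma$ has a solution of cardinality at least $\kappa$.
\end{proposition}

\begin{proof}
Write $[u=v]$ for $[=](u,v)$. For a conjunction $\chi$ of literals, let $[\chi]$ be the meet of the corresponding terms $[\lambda]$. Each sort of $B$ is a meet-semilattice with zero, and $1$ is the largest element of $S$ and of $C$. The following identities are read off from Definition~\ref{D:BMg}, so they hold in $B$. Here $o$ is any inner operation, $z$ belongs to $U$, $W$, or $D$, and $s,s'\in S$.
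\begin{gather}
1\cdot z=z\,,\qquad0\cdot z=0\,,\qquad s\cdot z\leq z\,;\label{Eq:I1}\\[3pt]
\begin{gathered}
\nm0=0\,,\qquad\nm1=1\,,\qquad\nm{s\wedge s'}=\nm{s}\wedge\nm{s'}\,,\\
\nm{o(z_1,\dots,z_r)}\leq\nm{z_i}\,,\qquad\nm{p(\bar u)}=\nm{u_1}\wedge\dots\wedge\nm{u_k}\,;
\end{gathered}\label{Eq:I2}\\[3pt]
\begin{gathered}
\nm{[u=u]}=\nm{u}\,,\qquad[u=v]=[v=u]\,,\\
[u=v]\wedge[\lambda](\dots,u,\dots)\leq[\lambda](\dots,v,\dots)\,;
\end{gathered}\label{Eq:I3}\\[3pt]
\nm{d_R(\bar u)}=\nm{[R](\bar u)}\wedge\nm{[\neg R](\bar u)}\,;\label{Eq:I4}\\[3pt]
\begin{gathered}
f_\chi(w,\bar v)\leq p(\bar v)\,,\qquad\nm{f_\chi(w\wedge p(\bar u),\bar v)}\leq\nm{[\chi](\bar u,\bar v)}\,,\\
\nm{e_\chi(w\wedge p(\bar u))}\leq\nm{[\chi](\bar u)}\,;
\end{gathered}\label{Eq:I5}\\[3pt]
\begin{gathered}
\pi(u,x\wedge y)=\pi(u,x)\wedge\pi(u,y)\,,\qquad\pi(u,x)\leq\nm{u}\,,\\
\nm{[u=v]}\wedge\pi(u,x)\leq\pi(v,x)\,,\qquad\pi(u,x)\wedge\pi(u,y)\wedge\pi(v,x)\leq\pi(v,y)\,.
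\end{gathered}\label{Eq:I6}
\end{gather}
The algebra $B$ is layered. Indeed, (L1) is clear, (L2) holds because a subdirectly irreducible semilattice has two elements, and (L3) follows from~\eqref{Eq:I1}. So the Layer Lemma applies. In particular, $C=\set{0,1}$ with $0\neq1$.

\step{1} \emph{Construction of an $\sL$-structure.} Every inner operation with an argument in $D$ has its values in $D$. Hence collapsing $D$, and nothing else, is a congruence of $T$. It is trivial on $S$, so $D=\set0$ by Lemma~\ref{L:Layer}(iv). By~\eqref{Eq:I4}, the elements $\nm{[R](\bar u)}$ and $\nm{[\neg R](\bar u)}$ are never both $1$.

Set $U_1:=\setm{u\in U}{\nm{u}=1}$, and let $u\sim v$ hold if $\nm{[u=v]}=1$. By~\eqref{Eq:I2} and~\eqref{Eq:I3}, $\sim$ is an equivalence relation on $U_1$. Moreover, we can turn $M:=U_1/{\sim}$ into an $\sL$-structure by letting $R(\bar u/{\sim})$ hold if and only if $\nm{[R](\bar u)}=1$. By the previous paragraph, every conjunction $\chi$ of literals and every tuple $\bar u$ from $U_1$ satisfy
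\begin{equation}\label{Eq:Sound}
\nm{[\chi](\bar u)}=1\quad\Longrightarrow\quad M\models\chi(\bar u/{\sim})\,.
\end{equation}

\step{2} \emph{$M$ has at least $\kappa$ elements.} For $x\in X$, set $P_x:=\setm{u\in U}{\pi(u,x)=1}$. By the first identity of~\eqref{Eq:I6}, the relation $P_x=P_y$ is a congruence of $X$. It is compatible with $\pi$, so it extends to a congruence of $B$ that is trivial on all other sorts. By Lemma~\ref{L:Layer}(ii), the sets $P_x$ are pairwise distinct.

By the other identities of~\eqref{Eq:I6}, each $P_x$ is a union of $\sim$-classes of $U_1$, and any two of these sets that meet are equal. So they are pairwise disjoint, and at most one is empty. As $\card X\geq\kappa$ by Lemma~\ref{L:Layer}(iii), we get $\card M\geq\kappa$.

\step{3} \emph{$M$ is a solution.} Call a set $I$ of elements of $T$ \emph{absorbing} if every inner operation with an argument in $I$ has its value in $I$. In that case, identifying within each sort all the elements of $I$ defines a congruence $\rho(I)$ of $T$. By~\eqref{Eq:I2}, the set $I_0$ of all $z$ in $T$ with $\nm{z}=0$ is absorbing. Set
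\[
I_1:=I_0\cup\setm{w\in W}{w\leq p(\bar u)\text{ for some }\bar u\in U_1^k\text{ with }\bar u/{\sim}\text{ trapped}}\,.
\]
We verify that $I_1$ is absorbing. Let $w\leq p(\bar u)$, with $\bar u/{\sim}$ trapped. There are four kinds of inner operations with an argument in $W$.
\begin{itemize}
\item The elements $w\wedge w'$ and $s\cdot w$ lie below $p(\bar u)$, so they belong to $I_1$.
\item If $\nm{e_\chi(w)}=1$, then $\bar u/{\sim}$ satisfies $\tau$ by \eqref{Eq:I5} and~\eqref{Eq:Sound}, a contradiction. So $e_\chi(w)\in I_0$.
\item Suppose that $f_\chi(w,\bar v)\notin I_0$. Then $\bar v\in U_1^k$ by~\eqref{Eq:I2}, and $M\models\sigma(\bar u/{\sim},\bar v/{\sim})$ by \eqref{Eq:I5} and~\eqref{Eq:Sound}. Hence $\bar v/{\sim}$ is trapped. As $f_\chi(w,\bar v)\leq p(\bar v)$, we get $f_\chi(w,\bar v)\in I_1$.
\end{itemize}
The congruences $\rho(I_0)$ and $\rho(I_1)$ agree on $S$, so they are equal by Lemma~\ref{L:Layer}(iv). Both sets contain $0\in W$, hence $I_0=I_1$. If some $\bar u/{\sim}$ were trapped, we would get $\nm{p(\bar u)}=0$, whereas $\nm{p(\bar u)}=1$ by~\eqref{Eq:I2}.
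\end{proof}

\begin{theorem}\label{T:FinGen}
From an $\omega$-sentence $\varphi$ one can compute a finite algebra of finite signature, generating a variety $\cB$, such that the following are equivalent for every infinite cardinal $\kappa$:
\begin{enumerate}
\item[\textup{(i)}] $\varphi$ has an $\omega$-model of cardinality $\kappa$;
\item[\textup{(ii)}] $\kappa<\crit(\cA;\cB)$;
\item[\textup{(iii)}] $\Pb(\kappa)$ is isomorphic to the congruence lattice of a member of $\cB$.
\end{enumerate}
Thus $\max\set{\crit(\cA;\cB),\aleph_0}=\bd(\varphi)$. Both $\cA$ and $\cB$ have a semilattice term.
\end{theorem}

\begin{proof}
Take $\Sigma$ from Lemma~\ref{L:Normal}(i), set $\cB:=\cB_\Sigma$, and use Lemma~\ref{L:FinGen}. Then (i) implies (ii) by Proposition~\ref{P:Lift}, and (ii) implies (iii) by Lemma~\ref{L:PbInA}. Finally, (iii) implies (i) by Proposition~\ref{P:Decode} and the L\"owenheim--Skolem Theorem.
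\end{proof}

\section{Locally finite arithmetical varieties}\label{S:Arith}

In this section Boolean operations take the place of flat semilattices. Boolean rings are not required to have a unit.

\begin{definition}\label{D:Basic}
A \emph{basic algebra} has as its sorts a Boolean ring $X$, two-element Boolean algebras $S$ and $C$, and a nonempty set $U$. Its further operations are
\begin{itemize}
\item the isomorphism $\nm{\cdot}\colon S\to C$;
\item the characteristic function $[=]\colon U^2\to S$ of equality;
\item the map $\ite\colon S\times U^2\to U$ given by $\ite(1,u,v)=u$ and $\ite(0,u,v)=v$;
\item a map $\pi\colon U\times X\to C$ such that each $\pi(u,-)$ is a ring homomorphism.
\end{itemize}
We denote by $\cA'$ the variety generated by all basic algebras.
\end{definition}

Consider the basic algebra in which $X$ is the ring of finite subsets of $\kappa$, $U=\kappa$, and $\pi(u,x)=1$ if and only if $u\in x$. Its nonzero congruences all collapse $C$. They are given by an ideal of $X$ together with a congruence of the simple algebra $(S,U)$. So its congruence lattice is isomorphic to $\Pb(\kappa)$.

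Fix a path system $\Sigma=(\sL,k,\sigma,\tau)$ and a set $\Gamma$ of universal $\sL$-sentences.

\begin{definition}\label{D:Enriched}
For an $\sL$-structure $M$, let $T_M$ be the algebra whose sorts are the set $U=M$ and the Boolean algebras $S=\set{0,1}$ and $W=\Pow(M^k)$. Its further operations are $[=]$, $\ite$, the characteristic functions $[R]$ of the relations of $M$ (with values in $S$), the homomorphism $\iota\colon S\to W$, and
\begin{align*}
p(\bar u)&:=\set{\bar u}\in W\,,\\
f(w,\bar u,\bar v)&:=\set{\bar v}\text{ if }\bar u\in w\text{ and }M\models\sigma(\bar u,\bar v)\,,\quad\varnothing\text{ otherwise}\,,\\
e(w,\bar u)&:=1\in S\text{ if }\bar u\in w\text{ and }M\models\tau(\bar u)\,,\quad0\text{ otherwise}\,.
\end{align*}
An \emph{enriched algebra} is obtained from a basic algebra by expanding $(S,U)$ to an algebra $T_M$ with $M\models\Gamma$, and adding the characteristic function $h\colon W\times U^k\to C$ of the relation $\bar u\in w$. We denote by $\cB'$ the variety generated by all enriched algebras.
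\end{definition}

Both signatures are finite. Take $n\geq1$ generators of each sort in an enriched algebra. They generate $n$ elements of $U$ at most, an $n$-generated subring of $X$, and a Boolean subalgebra of $W$ with at most $n+n^k$ generators. These bounds are uniform, so $\cB'$ is locally finite, and likewise $\cA'$. Both varieties are arithmetical: a Pixley term is $\ite([x=y],z,x)$ on $U$, and $x+z+xy+yz+xz$ on the other sorts.

\begin{proposition}\label{P:Lift2}
If $\Sigma$ has a solution $M\models\Gamma$ of infinite cardinality $\kappa$, then $\kappa<\crit(\cA';\cB')$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{L:Free} again. Let $A=(X,S,C,Y)$ be the free algebra of $\cA'$ on $\kappa$ generators of each sort, where $Y$ stands for the sort $U$. Embed $A$ into a product of basic algebras $A_j$, for $j\in J$. We view $S\subseteq C$ as fields of subsets of $J$. Choose a surjection $g\colon M\to Y$. Let $B_j$ be the enriched algebra with the same ring as $A_j$, with structure $M$, and with $\pi(a,x):=\pi^{A_j}(g(a)_j,x)$.

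Let $B$ have the sorts $X$, $S$, $C$ of $A$. Let its sorts $U$ and $W$ consist of those functions from $J$ to $M$, respectively $\Pow(M^k)$, that take finitely many values, each on a set belonging to $S$. Then $B$ is a subalgebra of $\prod_jB_j$. Closure under $\pi$ follows from the formula
\begin{equation}\label{Eq:piB}
\pi(u,x)=\bigcup_{a\in M}\bigl(\setm{j}{u_j=a}\cap\pi^A(g(a),x)\bigr)\,,
\end{equation}
in which only finitely many terms are nonempty.

Call a triple $(I_X,I_S,I_C)$ of ideals of $X$, $S$, $C$ \emph{admissible} if $I_S\subseteq I_C$ and $\pi^A(y,x)\in I_C$ for all $y\in Y$ and $x\in I_X$. We prove that both $\Con A$ and $\Con B$ are isomorphic to the poset of admissible triples.

The classes of $0$ under a congruence of $A$ form an admissible triple. The same holds for $B$, because $g$ is surjective. Conversely, given an admissible triple, call two elements of $Y$, $U$, or $W$ equivalent if the set of coordinates where they differ belongs to $I_S$. Operations are computed coordinatewise. So replacing an argument in $S$, $Y$, $U$, or $W$ by an equivalent one changes the value only within a set in $I_S$, and $I_S\subseteq I_C$. Replacing $x$ by an equivalent $x'$ changes $\pi(u,x)$ by $\pi(u,x+x')$. This element belongs to $I_C$, by admissibility and, in the case of $B$, by~\eqref{Eq:piB}. We thus obtain congruences of $A$ and of $B$.

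It remains to see that any congruence $\equiv$ is determined by its triple. On $Y$ and $U$, we have $u\equiv v$ if and only if $[u=v]\equiv1$, since $\ite([u=v],u,v)=v$ and $\ite(1,u,v)=u$. For $w\in W$, set $s:=\setm{j}{w_j\neq\varnothing}$. We claim that $w\equiv0$ if and only if $s\equiv0$. One direction follows from $w\leq\iota(s)$. For the other, let $\bar a=\bar a^0,\dots,\bar a^l$ be an escape path, viewed as a sequence of constant functions. The polynomial
\[
w\mapsto e\bigl(f(\cdots f(w,\bar a^0,\bar a^1)\cdots,\bar a^{l-1},\bar a^l),\bar a^l\bigr)
\]
sends $w$ to $\setm{j}{\bar a\in w_j}$, and $0$ to $0$. As $w$ takes finitely many values, $s$ is a finite union of such sets. So $w\equiv0$ implies $s\equiv0$.
\end{proof}

\begin{proposition}\label{P:Decode2}
If some $B\in\cB'$ satisfies $\Con B\cong\Pb(\kappa)$, then $\Sigma$ has a solution $M\models\Gamma$ of cardinality at least $\kappa$.
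\end{proposition}

\begin{proof}
The algebra $B$ is layered, with inner sorts $S$, $U$, $W$. Indeed, subdirectly irreducible Boolean rings have two elements, and (L3) follows by using $\ite$ and $\iota$. Hence $C=\set{0,1}$.

For a quantifier-free formula $\chi$, let $[\chi]$ be the corresponding Boolean combination of the terms $[R]$ and $[=]$. Let $u\sim v$ hold if $\nm{[u=v]}=1$. The equality axioms hold in $\cB'$ as identities, as in~\eqref{Eq:I3}, and now $[u=u]=1$. So $M:=U/{\sim}$ is an $\sL$-structure in which $\chi(\bar u/{\sim})$ holds if and only if $\nm{[\chi](\bar u)}=1$. Each sentence $\forall\bar x\,\chi$ of $\Gamma$ gives an identity $[\chi]=1$ of $\cB'$, hence $M\models\Gamma$. Moreover, $\pi(u,x)$ and $h(w,\bar u)$ depend only on the $\sim$-classes of $u$ and $\bar u$, again by identities valid in all enriched algebras.

By Lemma~\ref{L:Layer}(iii), the ring $X$ has $\kappa$ atoms. For each atom $x$, there is $u$ with $\pi(u,x)=1$. Otherwise the ideal $\set{0,x}$ would define a nonzero congruence of $B$ that does not collapse $C$. As $\pi(u,-)$ is a ring homomorphism, distinct atoms require inequivalent elements $u$. Thus $\card M\geq\kappa$.

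Define $\eta\colon T\to T_M$ by
\[
\eta(s):=\nm{s}\,,\qquad\eta(u):=u/{\sim}\,,\qquad\eta(w):=\setm{\bar z/{\sim}}{h(w,\bar z)=1}\,.
\]
In $\cB'$, each $h(-,\bar z)$ is a Boolean homomorphism, and the following identities hold:
\begin{gather*}
s\leq[\ite(s,u,v)=u]\,,\qquad\neg s\leq[\ite(s,u,v)=v]\,,\\
h(\iota(s),\bar z)=\nm{s}\,,\qquad h(p(\bar u),\bar z)=\nm{[\bar u=\bar z]}\,,\qquad\nm{e(w,\bar u)}=h(w,\bar u)\wedge\nm{[\tau](\bar u)}\,,\\
h(f(w,\bar u,\bar v),\bar z)=h(w,\bar u)\wedge\nm{[\sigma](\bar u,\bar v)\wedge[\bar v=\bar z]}\,.
\end{gather*}
It follows that $\eta$ is a homomorphism.

Let $\beta$ identify two subsets of $M^k$ if they differ only in trapped tuples, and let it be trivial on the other sorts of $T_M$. By the observation after Definition~\ref{D:Path}, $\beta$ is a congruence of $T_M$. The congruences $\eta^{-1}(\beta)$ and $\ker\eta$ agree on $S$, so they are equal by Lemma~\ref{L:Layer}(iv). If $\bar u/{\sim}$ were trapped, then the pair $(p(\bar u),0)$ would belong to the first but not to the second. So $M$ is a solution.
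\end{proof}

\begin{theorem}\label{T:Arith}
For each sentence $\psi$ of $\Loo$ there is a locally finite arithmetical variety $\cB'$ of finite signature such that $\max\set{\crit(\cA';\cB'),\aleph_0}=\bd(\psi)$.
\end{theorem}

\begin{proof}
Take $\Sigma$ and $\Gamma$ from Lemma~\ref{L:Normal}(ii), and let $\kappa$ be infinite. If $\kappa<\bd(\psi)$, then $\kappa<\crit(\cA';\cB')$ by Proposition~\ref{P:Lift2}. Conversely, $\Pb(\kappa)$ is a congruence lattice in $\cA'$. So if $\kappa<\crit(\cA';\cB')$, then it is one in $\cB'$, and $\kappa<\bd(\psi)$ by Proposition~\ref{P:Decode2}.
\end{proof}

\section{The values of critical points}\label{S:Values}

We first show that no other uncountable values occur.

\begin{proposition}\label{P:Converse}
For all varieties $\cV$ and $\cW$ of countable signature there is a sentence $\psi$ of $\Loo$ with $\bd(\psi)=\max\set{\crit(\cV;\cW),\aleph_0}$. If both varieties are finitely generated, then there is an $\omega$-sentence with the same property.
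\end{proposition}

\begin{proof}
We may assume that the algebras have one sort. For a finite sequence $c$ of pairs in an algebra, let $\Theta(c)$ be the congruence that it generates. By Lemma~\ref{L:Free}, an infinite cardinal $\kappa$ lies below $\crit(\cV;\cW)$ if and only if there is a structure of cardinality $\kappa$ that carries the following data:
\begin{itemize}
\item an algebra $F$, freely generated in $\cV$ by a subset $K$, and a bijection from $K$ onto the whole structure;
\item an algebra $B\in\cW$;
\item the natural numbers and the finite sequences from $F$ and from $B$;
\item a map $\gamma$, from finite sequences of pairs in $F$ to finite sequences of pairs in $B$, such that $\Theta(c)\mapsto\Theta(\gamma(c))$ is a well-defined isomorphism $\Conc F\to\Conc B$.
\end{itemize}
Membership in a variety, free generation, and, by Mal'cev's Lemma, the relation $\Theta(c)\subseteq\Theta(c')$ are expressible in $\Loo$. This gives $\psi$.

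In a finite signature, the value of a term on a finite sequence is first-order definable from arithmetic and finite sequences. So is the relation $\Theta(c)\subseteq\Theta(c')$. The equational theory of a finite algebra is recursive, hence definable as well. Therefore, if both varieties are finitely generated, a single $\omega$-sentence describes the data above.
\end{proof}

Together with Theorems~\ref{T:FinGen} and~\ref{T:Arith}, this yields the description announced in the Introduction.

\begin{theorem}\label{T:Values}
Let $\kappa$ be an uncountable cardinal.
\begin{enumerate}
\item[\textup{(i)}] $\kappa$ is the critical point between two finitely generated varieties if and only if $\kappa=\bd(\varphi)$ for some $\omega$-sentence $\varphi$.
\item[\textup{(ii)}] $\kappa$ is the critical point between two varieties of countable signature if and only if $\kappa=\bd(\psi)$ for some sentence $\psi$ of $\Loo$. In that case the varieties can be chosen locally finite, arithmetical, and of finite signature.
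\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:Alephs}
For each recursive ordinal $\alpha$, the cardinals $\aleph_{1+\alpha}$ and $\beth_\alpha^+$ are critical points between finitely generated varieties. Every critical point between finitely generated varieties is either less than $\beth_{\CK}$ or equal to $\infty$.

The same statements hold for varieties of countable signature, with countable ordinals instead of recursive ones and $\omega_1$ instead of $\CK$.
\end{corollary}

\begin{proof}
An $\omega$-sentence can refer to the ordinals up to a given recursive ordinal, through a recursive well-ordering. It can code families of sets, orderings, or maps by relations with additional arguments.

Let $\delta>0$ be recursive. Consider the sentence that describes linearly ordered sets $V_\beta$, for $\beta<\delta$, one of which is the whole universe. It states that, for each element of $V_\beta$, the set of its predecessors either is finite or has a one-to-one map into some $V_\gamma$ with $\gamma<\beta$. By induction, $\card V_\beta\leq\aleph_\beta$. Each $\aleph_\beta$ with $\beta<\delta$ is attained, by taking $V_\gamma:=\omega_{\min\set{\beta,\gamma}}$. So this sentence has bound $\aleph_\delta$.

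Next, consider the sentence that describes sets $V_\beta$, for $\beta\leq\alpha$, with $V_0=N$, with unions at limit stages, and with $V_\alpha$ the whole universe. For each $\beta<\alpha$ it provides a relation that codes a one-to-one map $V_{\beta+1}\to\Pow(V_\beta)$. The largest cardinality of its $\omega$-models is $\beth_\alpha$, so its bound is $\beth_\alpha^+$. For countable ordinals, the same descriptions are sentences of $\Loo$.

The upper bounds come from two classical results. A sentence of $\Loo$ with models of cardinality at least $\beth_\alpha$, for each $\alpha<\omega_1$, has arbitrarily large models (Morley~\cite{Morl}, see also~\cite{Keis}). For $\omega$-sentences and their $\omega$-models, it suffices to consider $\alpha<\CK$ (see Barwise~\cite[Chapter~VII]{Barw}). Now apply Theorem~\ref{T:Values}.
\end{proof}

In particular, there are two explicit finite algebras for which the statement that the critical point between the generated varieties is at most $\aleph_2$ is equivalent to the Continuum Hypothesis.

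We turn to free sets. Let $P$ be a finite poset, and set $P{\downarrow}x:=\setm{y\in P}{y\leq x}$. Following~\cite[Definition~3.1]{GiWe}, the relation $(\kappa,{<}\aleph_0)\leadsto P$ means that for every map $F$ from subsets of $\kappa$ to finite subsets of $\kappa$, there is a one-to-one map $f\colon P\to\kappa$ with
\begin{equation}\label{Eq:Leadsto}
F(f(P{\downarrow}x))\cap f(P{\downarrow}y)\subseteq f(P{\downarrow}x)\,,\qquad\text{whenever }x\leq y\,.
\end{equation}

\begin{corollary}\label{C:Free}
For each finite poset $P$ there is a finitely generated variety $\cB$ such that, for every infinite cardinal $\kappa$, the inequality $\crit(\cA;\cB)\leq\kappa$ holds if and only if $(\kappa,{<}\aleph_0)\leadsto P$.
\end{corollary}

\begin{proof}
Only the values of $F$ on sets with at most $\card P$ elements matter, so $F$ can be coded by a single relation. An $\omega$-sentence can state that each of these values is finite and that no one-to-one map $f$ satisfies~\eqref{Eq:Leadsto}. It has an $\omega$-model of cardinality $\kappa$ if and only if $(\kappa,{<}\aleph_0)\leadsto P$ fails. Apply Theorem~\ref{T:FinGen}.
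\end{proof}

For example, Kuratowski's Free Set Theorem~\cite{Kura} shows that $P=\Pow(n+1)$ gives the critical point $\aleph_n$, for each $n\geq1$. The truncated cube $\mathrm{B}_m({\leqslant}r)$ gives the threshold of the classical relation $(\kappa,r,\aleph_0)\to m$, see~\cite[Proposition~5.2]{GiWe}. Take $r=4$ and let $m$ be the integer $t_4$ of Komj\'ath and Shelah~\cite{KoSh}. By the results recalled in~\cite[Section~5]{GiWe}, the resulting critical point is less than $\aleph_\omega$ in $\mathsf{ZFC}$, equals $\aleph_4$ under $\mathsf{GCH}$, and exceeds $\aleph_4$ in a generic extension.

\begin{corollary}\label{C:Undec}
The set of finite algebras, of finite signature, that generate a variety $\cB$ with $\Conc\cA\subseteq\Conc\cB$ is $\Sigma^1_1$-hard. In particular, it is undecidable.
\end{corollary}

\begin{proof}
Given a recursive subtree of $\omega^{<\omega}$, we can write down an $\omega$-sentence saying that a unary function on $N$ is an infinite branch of that tree. If the tree has an infinite branch, this sentence has $\omega$-models in all infinite cardinalities, and otherwise it has none. By Theorem~\ref{T:FinGen}, the first case holds if and only if the corresponding critical point is $\infty$. The existence of an infinite branch is a $\Sigma^1_1$-complete problem.
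\end{proof}

\section{Discussion}
Gillibert's bound $\aleph_2$ in~\cite{Gill4} applies when $\cW$ is finitely generated and omits the types $\mathbf1$ and~$\mathbf5$. Theorem~\ref{T:Arith} shows that finite generation cannot be weakened to local finiteness there, even for arithmetical varieties. The varieties of Theorem~\ref{T:FinGen} have a semilattice term, so they omit the type $\mathbf1$ (cf.~\cite[Chapter~9]{HoMc}). Hence the assumption on the type $\mathbf5$ cannot be dropped either. We do not know whether the assumption on the type $\mathbf1$ can be dropped: is there a finitely generated variety $\cW$ omitting the type $\mathbf5$, and a locally finite variety $\cV$, with $\aleph_2<\crit(\cV;\cW)<\infty$?

Our signatures are tailored to the sentence being coded. The constructions therefore say nothing about prescribed kinds of algebras. For instance, we do not know whether $\aleph_3$ is a critical point between two varieties of semigroups.

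Finally, Corollary~\ref{C:Free} does not evaluate any Kuratowski index. It shows that the free set problems of~\cite{GiWe}, for set mappings with finite values, are themselves instances of the problem of evaluating critical points between finitely generated varieties.

\end{document}
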